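\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
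\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}

\title{The phase transition for reconstructing points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a set of $n$ points on the real line, and reveal each pairwise distance independently with probability $(1+\eps)/n$. A subset of $V$ is \emph{reconstructible} if the revealed distances determine all distances inside it. Zakharov proved that if $\eps\ln n\to\infty$ then whp almost all of the largest component $\cC$ of the 2-core is reconstructible, and conjectured a phase transition at $\eps=\Theta(1/\ln n)$.

We locate this transition and find the reconstructible proportion on both sides of it. We give an explicit function $\rho$ that vanishes below a constant $C_*\approx1.83$, jumps to about $0.41$ at $C_*$, and tends to $1$ at infinity. If $\eps^3n\to\infty$ and $\eps\ln n\to C\neq C_*$, then for every $V$ whp some reconstructible subset contains a $(\rho(C)-o(1))$-proportion of $\cC$, and for $V=\{1,\dots,n\}$ no reconstructible subset contains asymptotically more. This proves the conjecture, both for arithmetic progressions and for the worst choice of $V$.
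\end{abstract}

\section{Introduction}\label{sc:intro}

Let $V\subseteq\RR$ have $n$ points, and let $\cG=G(V,p)$ be the graph on $V$ in which each pair is an edge with probability $p$, independently. The edges are the pairs whose distance is known. An injection $\varphi:V\to\RR$ is \emph{$\cG$-rigid} if $|\varphi(u)-\varphi(v)|=|u-v|$ for all edges $uv$, and a set $U\subseteq V$ is \emph{reconstructible} if every $\cG$-rigid map is an isometry on $U$. Let $\mathsf R$ be the maximum size of a reconstructible set. We write $[n]=\{1,\dots,n\}$, and $|\cD|$ and $e(\cD)$ for the numbers of vertices and edges of a graph $\cD$. The abbreviation \emph{whp} means with probability tending to $1$ as $n\to\infty$.

The problem was introduced by Benjamini and Tzalik~\cite{BT}. Gir\~ao, Illingworth, Michel, Powierski and Scott~\cite{GIMPS} found the hitting time for reconstructing all of $V$, and conjectured that $\mathsf R$ is linear once $p=(1+\eps)/n$ with $\eps>0$ fixed. Montgomery, Nenadov, Portier and Szab\'o~\cite{MNPS} studied the variant in which the points are placed after the graph is seen. The conjecture of~\cite{GIMPS} was proved by Portier~\cite{Po} (see also his thesis, for joint work with Sahasrabudhe) and, in a stronger form, by Zakharov~\cite{Za}.

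From now on $p=(1+\eps)/n$, where $\eps^3n\to\infty$, and $\cC$ is the 2-core of the largest component of $\cG$. Whp it is also the largest component of the 2-core, and $|\cC|=(2+o(1))\eps^2n$ when $\eps\to0$. The main result of~\cite{Za} says that if $\eps\ln n\to\infty$ then, for every $V$, whp some reconstructible set contains $(1-o(1))|\cC|$ vertices of $\cC$. For $\eps=C/\ln n$, Zakharov asked how $\mathsf R$ depends on $C$. He conjectured~\cite[Conjecture 8.1]{Za} that there is a positive critical value of $C$, with $\mathsf R=\Omega(n/\ln^2n)$ whp above it and $\mathsf R=o(n/\ln^2n)$ whp below it.

The second half of this conjecture cannot hold for all $V$. If $V$ is linearly independent over $\mathbb Q$ then every cycle is reconstructible, and whp $\cG$ has a cycle of length $\Omega(\eps^2n)$~\cite{Lu91}. So the conjecture should be read either for a structured set such as $[n]$, or for the worst set $V$. We prove it in both readings, with the same critical value, and we determine the asymptotics of $\mathsf R$.

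The answer involves the Bessel functions $J_0$ and $J_1$. For $\alpha\in(0,\pi)$ let
\begin{equation}\label{eq:f}
f_\alpha(t)=\frac{\sin\alpha}{2t}\,e^{t\cos\alpha}J_1(t\sin\alpha),
\end{equation}
and let $\gamma(\alpha)$ be the least $\gamma>0$ with $\int_0^\gamma f_\alpha(t)\,dt=\cos^2(\alpha/2)$. We show in Claim~\ref{cl:solve} that the equation
\begin{equation}\label{eq:critical}
\gamma(\alpha)\cos\alpha=1+\frac{zJ_0(z)}{J_1(z)},\qquad\text{where } z=\gamma(\alpha)\sin\alpha,
\end{equation}
has a unique solution $\alpha_*$, and that $\gamma(\alpha)$ decreases from $\infty$ to $\gamma_*:=\gamma(\alpha_*)$ on $(0,\alpha_*]$. Put
\[
C_*=\gamma_*\ln2,\qquad
\rho(C)=\begin{cases}0,&0\leq C<C_*,\\ f_\alpha(\gamma(\alpha)),&C=\gamma(\alpha)\ln2,\ \ 0<\alpha\leq\alpha_*.\end{cases}
\]
On $[C_*,\infty)$ the function $\rho$ is continuous, takes values in $(0,1)$ and tends to $1$. Numerically, $C_*\approx1.83$ and $\rho(C_*)\approx0.41$; these decimals are not used in the proofs.

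\begin{theorem}\label{th:1}
Let $\eps\ln n\to C\in(C_*,\infty)$, and let $V\subseteq\RR$ be any set of $n$ points. Then whp some reconstructible set contains at least $(\rho(C)-o(1))|\cC|$ vertices of $\cC$.
\end{theorem}

Our second theorem shows that neither $C_*$ nor $\rho(C)$ can be improved.

\begin{theorem}\label{th:2}
Let $\eps^3n\to\infty$ and $\eps\ln n\to C\in[0,\infty)$, and let $V=[n]$. Then whp every reconstructible set contains at most $(\rho(C)+o(1))|\cC|$ vertices of $\cC$. If $\eps\geq n^{-1/5}$, in particular if $C>0$, then whp every reconstructible set also has only $o(|\cC|)$ vertices outside $\cC$.
\end{theorem}

The two theorems settle the conjecture. Together with~\cite{Za}, they also give the exact range in which almost all of $\cC$ can be reconstructed.

\begin{corollary}\label{cor}
Let $\eps=C/\ln n$ with $C>0$ fixed and $C\neq C_*$. For every $V$, whp
\[
\mathsf R\geq\bigl(2C^2\rho(C)+o(1)\bigr)\frac n{\ln^2n},
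\]
and equality holds for $V=[n]$. Further, among sequences with $\eps^3n\to\infty$, the condition $\eps\ln n\to\infty$ is necessary and sufficient for every $V$ to have whp a reconstructible set containing $(1-o(1))|\cC|$ vertices of $\cC$.
\end{corollary}

Both theorems are governed by one function of a subgraph $\cD\subseteq\cC$, its \emph{value}
\begin{equation}\label{eq:val}
\val(\cD)=e(\cD)-|\cD|-\frac{e(\cD)}{\log_2n}.
\end{equation}
The reason is that a rigid map has two choices along each edge, while each independent cycle imposes an equation that typically holds with probability $O(1/n)$. We call a subgraph of maximum value the \emph{dense part} of $\cC$.

The proof has three steps. In Lemma~\ref{lm:dense} we show that the dense part makes up a proportion $\rho(C)$ of $\cC$. This uses the work of Anantharam and Salez~\cite{AS} on Hajek's load balancing problem~\cite{Ha}, and leads to a distributional equation that we solve explicitly.

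In Lemma~\ref{lm:rigid} we reconstruct the dense part by a first moment argument. Counting sign patterns along paths goes back to~\cite{GIMPS}. The plan of first finding a large map-dependent isometric set and then excluding local defects is that of~\cite{Za}. Splitting a map according to the edges that it translates or reflects is an idea of Garamv\"olgyi~\cite{Ga}, also used in~\cite{Po,Za}. What is new here is a dimension count that loses nothing in the exponent.

In Lemma~\ref{lm:flex} we construct, for $V=[n]$, rigid maps that move almost everything outside the dense part. This is the main step. We do not look for local moves. Instead, we solve a simplified problem on the whole 2-core at once, using the spread lemma~\cite{ALWZ,FKNP}. We then exchange its constraints for the true ones one path at a time, in the manner of McDiarmid's coupling~\cite{Mc}, keeping the map injective throughout.

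Section~\ref{sc:toy} gives a toy example and Section~\ref{sc:prelim} collects preliminaries. The three steps occupy Sections~\ref{sc:dense}, \ref{sc:rigid} and~\ref{sc:flex}. Theorem~\ref{th:1} is proved in Section~\ref{sc:rigid} and Theorem~\ref{th:2} in Section~\ref{sc:th2}. Section~\ref{sc:disc} lists open problems.

\section{Toy example}\label{sc:toy}

In this section we show on a small graph where~\eqref{eq:val} comes from. We also fix some terminology.

Suppose that the vertices $v$ of a graph have distinct \emph{positions} $x_v\in\RR$. A map $\varphi$ on the vertices, not necessarily injective, is \emph{length-preserving} if $\varphi(u)-\varphi(v)=\pm(x_u-x_v)$ for every edge $uv$. The sign in this equation is the \emph{sign} of the edge. We say that $\varphi$ \emph{fixes} $v$ if $\varphi(v)=x_v$, and \emph{moves} $v$ otherwise. Along a path $v_0\dots v_t$ with positions $x_0,\dots,x_t$ and signs $\sigma_1,\dots,\sigma_t$,
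\begin{equation}\label{eq:path}
\varphi(v_t)-\varphi(v_0)=\sigma_tx_t-\sigma_1x_0+\sum_{0<j<t}(\sigma_j-\sigma_{j+1})x_j .
\end{equation}

\begin{proposition}\label{pr:toy}
Let $\cD$ consist of $d$ internally disjoint paths from $u$ to $v$, with $|\cD|\leq n/2$, and place it in $V$ by a uniformly random injection. The probability that some length-preserving map changes the distance between $u$ and $v$ is at most $2^{e(\cD)}(2/n)^{d-1}=2^{d-1}n^{-1-\val(\cD)}$.
\end{proposition}

\begin{proof}
Fix the signs of all edges, in one of $2^{e(\cD)}$ ways. If the distance changes, then each path has an inner vertex at which the sign changes. Choose one on each path but the first, and expose the positions of these $d-1$ vertices last. All paths must give the same value of~\eqref{eq:path}, so each chosen vertex has at most one suitable position among at least $n/2$ available ones.
\end{proof}

Section~\ref{sc:rigid} extends this estimate to large subgraphs of $\cC$. Section~\ref{sc:flex} shows that for $V=[n]$ it is essentially the only obstacle to moving a vertex.

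\section{Preliminaries}\label{sc:prelim}

In the rest of the paper $\eps^3n\to\infty$, $\eps\ln n\to C\in[0,\infty)$ and $L=\log_2n$.

\subsection{Basic inequalities}

\begin{claim}\label{cl:subspace}
Let $x\in\RR^N$ be drawn without replacement from a set of at least $N+n/2$ reals. Then $x$ lies in a given affine subspace of codimension at least $d$ with probability at most $(2/n)^d$.
\end{claim}

\begin{proof}
On the subspace, some $d$ coordinates are determined by the others. Expose them last.
\end{proof}

The next claim follows from the Littlewood--Offord inequality of Erd\H os~\cite{Er}.

\begin{claim}\label{cl:LO}
If at least $j$ of the reals $d_1,\dots,d_t$ have absolute value at least $n/10$, then $\sum\pm d_i$, with uniformly random signs, lies in a given interval of length $2n$ with probability $O((j+1)^{-1/2})$.
\end{claim}

A random set $\mathbf A$ is \emph{$\kappa$-spread} if $\PP(S\subseteq\mathbf A)\leq\kappa^{-|S|}$ for every set $S$. We use the spread lemma~\cite{ALWZ,FKNP} in the form stated in~\cite{MNSZ}.

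\begin{claim}\label{cl:spread}
There is an absolute constant $K$ with the following property. Let $\mathbf A$ be a $\kappa$-spread random subset of a finite set $X$ with $|\mathbf A|\leq n$, where $n\geq2$. Select each element of $X$ independently with probability $q\geq K\ln n/\kappa$. Then, with probability at least $0.9$, the selected set contains some possible value of $\mathbf A$.
\end{claim}

By taking a union of independent selections, the conclusion holds whp if $q\kappa/\ln n\to\infty$.

\subsection{Contiguous model}

Define $\mu<1$ by $\mu e^{-\mu}=(1+\eps)e^{-1-\eps}$, so that $1-\mu\sim\eps$. The following is Theorem~2 of Ding, Kim, Lubetzky and Peres~\cite{DKLP}.

\begin{claim}\label{cl:model}
Generate a graph $\cH$ as follows.
\begin{enumerate}
\item Let $\Lambda$ be normal with mean $1+\eps-\mu$ and variance $1/(\eps n)$. Let $D_1,\dots,D_n$ be independent Poisson$(\Lambda)$ variables, conditioned on $\sum D_i\mathbf 1_{D_i\geq3}$ being even. Let the \emph{kernel} $\cK$ be the random multigraph (configuration model) whose degrees are those $D_i$ that are at least $3$.
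\item Replace each edge $e$ of $\cK$ by a path $\cP_e$ of length $\ell_e$, where the $\ell_e\geq1$ are independent and geometric with parameter $1-\mu$.
\item Attach an independent Poisson$(\mu)$ Galton--Watson tree to every vertex.
\end{enumerate}
Every graph property that holds whp for $\cH$ holds whp for the largest component of $\cG$.
\end{claim}

Given its isomorphism type, the largest component of $\cG$ is placed in $V$ by a uniformly random injection. Also, its injective length-preserving maps are exactly the restrictions of $\cG$-rigid maps, since the other components can be translated far away. So we may work with $\cH$ and an independent uniformly random injection $x:V(\cH)\to V$. In this model $\cC$ denotes the graph obtained in step 2. We write $k=|\cK|$, $\bar k=|\cC|/L$, and $\ell(F)=\sum_{e\in F}\ell_e$.

Whp all other components of $\cG$ have $O(\eps^{-2}\ln n)$ vertices~\cite{Lu90}. A Poisson$(\mu)$ Galton--Watson tree $T$ has at most one vertex in expectation at each depth. Its size has the Borel distribution, so
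\begin{equation}\label{eq:borel}
\EE|T|\sim\eps^{-1},\qquad\EE|T|^2=O(\eps^{-3}),\qquad\PP(|T|\geq t)=O\bigl(t^{-1/2}e^{-\Omega(\eps^2t)}\bigr).
\end{equation}

\subsection{Properties of the 2-core}

Let $\mathbb T$ be the 3-regular tree whose edges carry independent exponential marks $\xi_e$ of mean $1$.

\begin{claim}\label{cl:core}
The following hold.
\begin{itemize}
\item[K1] Whp $k\sim\frac43\eps^3n$, $e(\cK)\sim\frac32k$, $|\cC|\sim e(\cC)\sim2\eps^2n$ and $|\cH|\sim2\eps n$.
\item[K2] The kernel, with marks $\eps\ell_e$, converges locally in probability to $\mathbb T$.
\item[K3] For each $\delta>0$ there is $c>0$ such that whp every set $S$ of at most $ck$ vertices of degree $3$ spans at most $(1+\delta)|S|$ edges of $\cK$.
\item[K4] For each $A>0$, whp only $o(k)$ of the paths $\cP_e$ lie on cycles of length at most $A/\eps$.
\end{itemize}
\end{claim}

\begin{proof}
Whp $\Lambda\sim2\eps$, and K1 follows from Chebyshev's inequality; see also~\cite[Section 3]{DKLP}. By K1, all but $o(k)$ half-edges belong to vertices of degree $3$. So bounded neighbourhoods of two random vertices are whp disjoint cubic trees. Since $\eps\ell_e$ converges to an exponential variable, K2 follows. Balls of bounded total mark in $\mathbb T$ are almost surely finite, so K2 implies K4. Finally, the expected number of sets of size $s$ that violate K3 is at most $\binom ks8^s(2s/k)^{(1+\delta)s}$. For small $c$, the sum of this over $s\leq ck$ is $o(1)$.
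\end{proof}

By K1 we have $k=\Theta(\bar k)$ if $C>0$, and $k=o(\bar k)$ if $C=0$.

\section{Computing the size of the dense part}\label{sc:dense}

Let $M$ be the maximum of $\val(\cD)$ over all subgraphs $\cD\subseteq\cC$, including the empty one. This section is devoted to the following lemma.

\begin{lemma}\label{lm:dense}
For every $\nu>0$ there is $\nu'>0$ such that whp every $\cD\subseteq\cC$ with $\val(\cD)\geq M-\nu'\bar k$ satisfies $e(\cD)\leq(\rho(C)+\nu)|\cC|$ and, if $C>C_*$, also $e(\cD)\geq(\rho(C)-\nu)|\cC|$.
\end{lemma}

For $\gamma>0$ let $\val_\gamma(\cD)=e(\cD)-|\cD|-\eps e(\cD)/\gamma$, and let $M_\gamma$ be its maximum. Thus $\val=\val_{\eps L}$. Deleting a vertex of degree at most $1$ increases $\val_\gamma$, so the maximum is attained on a union of paths $\cP_e$, and
\begin{equation}\label{eq:M}
M_\gamma=\max_{S\subseteq V(\cK)}\Bigl(\sum_{e\in E(\cK[S])}(1-\eps\ell_e/\gamma)_+-|S|\Bigr).
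\end{equation}
We express the limit of $M_\gamma/k$ through a distributional equation in Subsection~\ref{sc:rde}, solve the equation in Subsection~\ref{sc:solve}, and differentiate in $\gamma$ in Subsection~\ref{sc:diff}.

\subsection{Reduction to a distributional equation}\label{sc:rde}

Given a law $Q$ on $[0,\gamma]$, let $X,X_1,X_2,\dots$ have law $Q$, let $Y,Y_1,Y_2$ be distributed as $\min(\gamma,X_1+X_2)$, and let $\xi,\xi'$ be exponential with mean $1$, all independent. Call $Q$ a \emph{fixed point} if
\begin{equation}\label{eq:rde}
X\stackrel d=(Y-\xi)_+ .
\end{equation}
Let $\Psi(\gamma)$ be the supremum, over all fixed points, of
\[
\cB(Q)=\tfrac32\PP(Y_1+Y_2-\xi>\gamma)-\PP(X_1+X_2+X_3>\gamma)-\tfrac3{2\gamma}\PP(X_1+X_2>\gamma).
\]

We need the following consequence of Theorems~1 and~2 of Anantharam and Salez~\cite{AS}. Let $G_n$ be graphs of bounded degree that converge locally to the unimodular Galton--Watson tree with root degree $D$ and offspring variable $\hat D$. Then, for $t>0$,
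\begin{equation}\label{eq:AS}
\frac1{|G_n|}\max_{\cD\subseteq G_n}\bigl(e(\cD)-t|\cD|\bigr)\longrightarrow\max\Bigl\{\frac{\EE D}2\PP(Z_1+Z_2>1)-t\,\PP(Z_1+\dots+Z_D>t)\Bigr\}.
\end{equation}
Here the $Z_i$ are independent and identically distributed, and the maximum is over their laws on $[0,1]$ satisfying $Z_1\stackrel d=\min\bigl(1,(1-t+Z_1+\dots+Z_{\hat D})_+\bigr)$.

\begin{claim}\label{cl:limit}
For each fixed $\gamma>0$, $M_\gamma/k\to\Psi(\gamma)$ in probability.
\end{claim}

\begin{proof}
\textbf{Upper bound.} Fix $h\in(0,\gamma)$ and put $q=1-e^{-h}$. Delete from $\cK$ all vertices of degree at least $4$, loops and multiple edges, and replace each remaining edge by a path of length $\lceil\eps\ell_e/h\rceil$. By K2, the resulting graph converges locally to the unimodular Galton--Watson tree with $\PP(\hat D=2)=q$ and $\PP(\hat D=1)=1-q$. It has $(1+o(1))k$ vertices of degree $3$, $(\frac{3(1-q)}{2q}+o(1))k$ vertices of degree $2$ and $(\frac3{2q}+o(1))k$ edges. By~\eqref{eq:M} and its analogue for this graph, the maximum of $(1-h/\gamma)e(\cD)-|\cD|$ over its subgraphs is whp within $O(h/\gamma)k$ of $M_\gamma$.

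Apply~\eqref{eq:AS} with $t=\gamma/(\gamma-h)$, take a maximising law, and put $X_i=(\gamma-h)Z_i$. The last maximum, divided by $k$, converges to
\begin{equation}\label{eq:disc}
\tfrac3{2q}\Bigl[\bigl(1-\tfrac h\gamma\bigr)\PP(X_1+X_2>\gamma-h)-(1-q)\PP(X_1+X_2>\gamma)\Bigr]-\PP(X_1+X_2+X_3>\gamma).
\end{equation}
The law of $X\leq\gamma-h$ is a mixture of $(X-h)_+$, with weight $1-q$, and $(Y-h)_+$, with weight $q$. Iterating, $X\stackrel d=(Y-hN)_+$ with $N\geq1$ geometric with parameter $q$. Applying the mixture once to $X_1$ gives
\[
\PP(X_1+X_2>\gamma-h)=(1-q)\PP(X_1+X_2>\gamma)+q\,\PP(Y+X>\gamma).
\]
Hence~\eqref{eq:disc} equals
\[
\tfrac32\PP(Y_1+Y_2-hN>\gamma)-\PP(X_1+X_2+X_3>\gamma)-\tfrac{3h}{2q\gamma}\PP(X_1+X_2>\gamma-h).
\]
Let $h\to0$ along a sequence on which the law of $X$ converges weakly to some $Q$. Since $hN$ converges to $\xi$, the law $Q$ is a fixed point. In particular it has no atom other than $0$, so the last expression tends to $\cB(Q)$.

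\textbf{Lower bound.} Let $Q$ be a fixed point. We construct variables $X_{u\to v}$ on the directed edges of $\mathbb T$ with
\[
X_{u\to v}=(Y_{u\to v}-\xi_{uv})_+,\qquad Y_{u\to v}=\min\Bigl(\gamma,\sum_{w\sim u,\ w\neq v}X_{w\to u}\Bigr).
\]
For a finite subtree, give the edges entering it independent values with law $Q$, independent of the marks inside, and compute the values inside by this rule. By~\eqref{eq:rde} these joint laws are consistent, so they extend to an automorphism-invariant law on $\mathbb T$.

Let $S=\{v:\sum_{u\sim v}X_{u\to v}>\gamma\}$. If $Y_{u\to v}+Y_{v\to u}-\xi_{uv}>\gamma$ then $u,v\in S$. Since $\EE[\xi\mathbf 1_{\xi<t}]=\PP(\xi+\xi'<t)$, for an edge $uv$ we get
\begin{align*}
\EE\bigl[(1-\xi_{uv}/\gamma)_+\mathbf 1_{u,v\in S}\bigr]&\geq\PP(Y_1+Y_2-\xi>\gamma)-\tfrac1\gamma\PP(Y_1+Y_2-\xi-\xi'>\gamma)\\
&=\PP(Y_1+Y_2-\xi>\gamma)-\tfrac1\gamma\PP(X_1+X_2>\gamma).
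\end{align*}
Let $g(v)$ be the conditional probability that $v\in S$, given all the marks. Then
\[
\tfrac32\EE\bigl[(1-\xi_{uv}/\gamma)_+\min(g(u),g(v))\bigr]-\EE g(v)\geq\cB(Q).
\]
Approximate $g(v)$ in $L^1$ by a continuous invariant $[0,1]$-valued function $g'(v)$ of the marks in a bounded ball around $v$. Evaluate $g'$ on $\cK$, setting it to $0$ where the ball is not a cubic tree. Use in~\eqref{eq:M} the set $\{v:g'(v)>\theta\}$, and average over $\theta\in[0,1]$. By K2 this gives $M_\gamma/k\geq\cB(Q)-o(1)$ whp, up to an approximation error that can be made arbitrarily small.
\end{proof}

\subsection{Solving the equation}\label{sc:solve}

\begin{claim}\label{cl:solve}
The function $\gamma(\alpha)$ is well defined, equation~\eqref{eq:critical} has a unique solution $\alpha_*$, and $\gamma(\alpha)$ decreases from $\infty$ to $\gamma_*$ on $(0,\alpha_*]$. The function $\Psi$ vanishes on $(0,\gamma_*]$, and on $[\gamma_*,\infty)$ it is continuously differentiable with
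\[
\Psi'(\gamma)=\frac{3\rho(\gamma\ln2)}{2\gamma^2}.
\]
Moreover, $0<\rho(C)<1$ for $C\geq C_*$, and $\rho(C)\to1$ as $C\to\infty$.
\end{claim}

\begin{proof}
Let $j_0<j_1$ be the first positive zeros of $J_0$ and $J_1$. Recall that $J_0>0$ on $(0,j_0)$ and $J_0<0$ on $(j_0,j_1]$, and that $J_0'=-J_1$ and $(zJ_1)'=zJ_0$.

\textbf{The fixed points.} The point mass at $0$ is a fixed point with $\cB=0$. Any other fixed point has an atom $p_0=\sin^2(\alpha/2)$ at $0$, for some $\alpha\in(0,\pi)$. Let $G$ and $G_2$ be the distribution functions of $X_1$ and $X_1+X_2$. Equation~\eqref{eq:rde} says that $G(t)=\PP(Y\leq t+\xi)$ for $t\geq0$. Equivalently, $G(\gamma)=1$ and $G$ has a derivative $f=G-G_2$ on $[0,\gamma]$. Since $G_2'=2p_0f+f*f$, the relation $f=G-G_2$ is equivalent to
\begin{equation}\label{eq:volterra}
f'=f\cos\alpha-f*f,\qquad f(0)=\tfrac14\sin^2\alpha .
\end{equation}
This problem has at most one solution, by Gronwall's inequality. The Laplace transform of $f_\alpha$ is
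\[
\hat f(s)=\tfrac12\Bigl(\sqrt{(s-\cos\alpha)^2+\sin^2\alpha}-(s-\cos\alpha)\Bigr).
\]
It satisfies $(s-\cos\alpha)\hat f+\hat f^2=\frac14\sin^2\alpha$, so $f_\alpha$ is the solution. Put $G_\alpha(t)=p_0+\int_0^tf_\alpha$. Then the non-trivial fixed points correspond to the pairs $(\alpha,\gamma)$ with $G_\alpha(\gamma)=1$ and $f_\alpha\geq0$ on $[0,\gamma]$.

At the first zero $t=j_1/\sin\alpha$ of $f_\alpha$ we have $G_\alpha(t)=G_2(t)<G_\alpha(t)^2$, so $G_\alpha(t)>1$. Hence each $\alpha$ lies in exactly one such pair, namely $(\alpha,\gamma(\alpha))$, and the function $\gamma=\gamma(\alpha)$ is smooth. Write
\[
z=\gamma\sin\alpha\in(0,j_1),\quad a=\gamma\cos\alpha,\quad r=\frac{J_0(z)}{J_1(z)},\quad\rho_\alpha=f_\alpha(\gamma)=\frac{ze^aJ_1(z)}{2\gamma^2}>0 .
\]

\textbf{Their values.} From $f=G-G_2$ we get $\PP(X_1+X_2>\gamma)=\rho_\alpha$, so $\rho_\alpha<1$. We also get
\[
\PP(Y_1+Y_2-\xi>\gamma)=\PP(X_3>0,\ X_1+X_2+X_3>\gamma)=\rho_\alpha+(f*f)(\gamma).
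\]
Adding $p_0\rho_\alpha$ gives $\PP(X_1+X_2+X_3>\gamma)$. By~\eqref{eq:volterra} and~\eqref{eq:f}, $(f*f)(\gamma)=\rho_\alpha(2-zr)/\gamma$; in particular $zr\leq2$. So the value of the fixed point is
\begin{equation}\label{eq:B}
\cB(\alpha)=\frac{\rho_\alpha}{2\gamma}\Delta,\qquad\text{where }\Delta=a-1-zr .
\end{equation}

\textbf{Dependence on $\alpha$.} We have
\begin{equation}\label{eq:dG}
\partial_\alpha G_\alpha(t)=\tfrac12\sin\alpha\;e^{t\cos\alpha}J_0(t\sin\alpha),
\end{equation}
because the two sides agree at $t=0$ and have the same derivative in $t$. Differentiating $G_\alpha(\gamma)=1$ in $\alpha$ gives $\gamma'=-\gamma r$, and so $z'=a-zr$ and $a'=-z-ar$. Put $E=3r-z(1+r^2)$. Using $\frac d{dz}(zr)=2r-z(1+r^2)$, we find that $(\rho_\alpha/\gamma)'=E\rho_\alpha/\gamma$ and $\Delta'=-3r-E\Delta$. Therefore
\begin{equation}\label{eq:dB}
\cB'=-\frac{3r\rho_\alpha}{2\gamma}=\frac{3\rho_\alpha}{2\gamma^2}\,\gamma' .
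\end{equation}
Thus both $\gamma'$ and $\cB'$ have the sign of $z-j_0$.

Since $G_\pi\equiv1$, equation~\eqref{eq:dG} gives $\int_\alpha^\pi\sin u\;e^{\gamma\cos u}J_0(\gamma\sin u)\,du=0$. For $\alpha\geq\pi/2$ this forces $z>j_0$. For $\alpha<\pi/2$, whenever $z=j_0$ we have $z'=a>0$. So there is $\alpha_0\in[0,\pi/2)$ with $z<j_0$ on $(0,\alpha_0)$ and $z>j_0$ on $(\alpha_0,\pi)$. From $G'\leq G$ we get $p_0e^\gamma\geq1$, so $\gamma\to\infty$ as $\alpha\to0$, and hence $\alpha_0>0$.

As $\alpha\to\pi$ we have $p_0\to1$ and $\gamma>j_0$, so $\cB\to0$ by its definition. Since $\cB$ is strictly increasing on $[\alpha_0,\pi)$, it is negative there. On $(0,\alpha_0]$ it is strictly decreasing, and it is positive near $0$ because $a\to\infty$ and $zr\leq2$. So $\cB$ has a unique zero $\alpha_*<\alpha_0$, and by~\eqref{eq:B} this is the unique solution of~\eqref{eq:critical}. It follows that $\Psi=0$ on $(0,\gamma_*]$ and $\Psi(\gamma(\alpha))=\cB(\alpha)$ for $\alpha\leq\alpha_*$. The formula for $\Psi'$ is~\eqref{eq:dB}.

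Finally, taking $\cD=\cC$ in Claim~\ref{cl:limit} shows that $\Psi(\gamma)\geq(\gamma-3)/(2\gamma)$. For $\alpha\leq\alpha_*$ we have $\Delta\leq\gamma-1$, so $\rho_\alpha\geq(\gamma-3)/(\gamma-1)$, which tends to $1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:dense}}\label{sc:diff}

If $C=0$, then $M\geq0$ and $e(\cD)-|\cD|\leq e(\cK)=o(\bar k)$, so $e(\cD)\leq(\nu'+o(1))|\cC|$.

Let $C>0$ and $\gamma=C/\ln2$. Then $\val=\val_\gamma+o(k)$ uniformly, and $k\sim\frac23\eps|\cC|$. For fixed $\gamma_1>0$, by Claim~\ref{cl:limit}, whp every $\cD$ as in the lemma satisfies
\[
\eps e(\cD)\Bigl(\frac1\gamma-\frac1{\gamma_1}\Bigr)=\val_{\gamma_1}(\cD)-\val_\gamma(\cD)\leq\bigl(\Psi(\gamma_1)-\Psi(\gamma)+O(\nu')\bigr)k .
\]
By Claim~\ref{cl:solve}, the right derivative of $\Psi$ at $\gamma$ is $3\rho(C)/(2\gamma^2)$. Taking $\gamma_1$ slightly above $\gamma$, and then $\nu'$ small, gives the upper bound. If $C>C_*$ the left derivative is the same, and $\gamma_1$ slightly below $\gamma$ gives the lower bound.\qed

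\section{Reconstructing the dense part}\label{sc:rigid}

In this section $C>C_*$ and $V$ is arbitrary. Note that $k=\Theta(n/L^3)$. We prove the following lemma and deduce Theorem~\ref{th:1} from it.

\begin{lemma}\label{lm:rigid}
For every $\nu>0$ there is $c>0$ such that whp $\cC$ contains disjoint reconstructible sets, each of size at least $ck/2$, with total size at least $(\rho(C)-2\nu)|\cC|$.
\end{lemma}

We first choose the sets, looking only at the abstract graph $\cC$, which we assume to be typical. After that the only randomness is the injection $x$.

\subsection{Choosing the sets}

Fix a small $\delta\in(0,1/12)$. Give each edge $e$ of $\cK$ the weight $w_e=1-\ell_e/L$, so that $2^{\ell_e}=n^{1-w_e}$. Obtain $\cK'$ from $\cK$ by deleting the vertices of degree at least $4$, the vertices on cycles of $\cK$ of length at most $2\delta^{-3}$, and the edges of weight less than $\delta$. By K2, only $o(k)$ vertices are deleted, and they meet $o(k)$ edges. Write $w(F)$ for the total weight of an edge set $F$, and $w(R)$ for that of $\cK'[R]$.

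By K3 with $\delta^3/2$ in place of $\delta$, there is $c\in(0,\delta)$ with the following property.
\begin{itemize}
\item[R1] A subgraph of $\cK'$ whose components have at most $2ck$ vertices can be turned into a forest by deleting at most a $\delta^3$-proportion of its edges.
\end{itemize}
Indeed, a component with $v$ vertices and $e\geq v$ edges has $v>2\delta^{-3}$, and so $e-v+1\leq\delta^3v/2+1\leq\delta^3e$.

Put $\kappa=k/\sqrt L$. Among all families of disjoint sets $R_1,\dots,R_h\subseteq V(\cK')$ of size at least $ck$, choose one that maximises
\begin{equation}\label{eq:obj}
\sum_{i=1}^h\bigl(w(R_i)-(1+\delta)|R_i|+\kappa\bigr).
\end{equation}
Let $\cD_i\subseteq\cC$ consist of $R_i$ and the paths $\cP_e$ with $e\in E(\cK'[R_i])$, and let $\cD=\bigcup_i\cD_i$. Take an optimal set in~\eqref{eq:M} for $\gamma=\eps L$, intersect it with $V(\cK')$, and enlarge it to size at least $ck$ if needed. This shows that~\eqref{eq:obj} is at least $M-O(\delta)k$. As $h\leq1/c$, we get $\val(\cD)=\sum_i(w(R_i)-|R_i|)\geq M-O(\delta)k$. By Lemma~\ref{lm:dense}, for small $\delta$,
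\begin{equation}\label{eq:Dlarge}
|\cD|\geq e(\cD)-O(k)\geq(\rho(C)-\nu-o(1))|\cC| .
\end{equation}

Fix $R=R_i$. A \emph{splitting} is an ordered partition $(Z_1,\dots,Z_t;S)$ of $R$ with $t\geq0$ and all $|Z_j|\geq ck$; the part $S$ may be empty. Its \emph{cut} $F$ is the set of edges of $\cK'[R]$ that lie inside no $Z_j$. Replacing $R$ by $Z_1,\dots,Z_t$ does not increase~\eqref{eq:obj}, so
\[
w(F)\geq(1+\delta)|S|+(t-1)\kappa .
\]
If $t=0$ then $\kappa=o(|S|)$. Thus $w(F)\geq(1+\delta/2)|S|$ in all cases. Since $\delta|F|\leq w(F)\leq|F|$, we obtain the following.
\begin{itemize}
\item[R2] Every splitting has $w(F)-|S|\geq\delta^2|F|/3$ and $|F|\geq|S|$. If $t\neq1$ then $|F|\geq\kappa$.
\end{itemize}

\subsection{The dimension count}

\begin{definition}
A splitting $(Z_1,\dots,Z_t;S)$ is a \emph{profile} of a length-preserving map $\varphi$ of $\cD_i$ if there are isometries $g_1,\dots,g_t$ of $\RR$ such that
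\begin{itemize}
\item[P1] $Z_j$ is the set of all $v\in R\setminus(Z_1\cup\dots\cup Z_{j-1})$ with $\varphi(v)=g_j(x_v)$;
\item[P2] for every isometry $g$, fewer than $ck$ vertices $v\in S$ satisfy $\varphi(v)=g(x_v)$.
\end{itemize}
\end{definition}

Every length-preserving map has a profile, found by choosing the $g_j$ greedily.

\begin{claim}\label{cl:profile}
A given splitting with cut $F$ is a profile of some length-preserving map with probability at most
\[
2^{t+1}\,4^{|F|}\,n^{-\delta^2|F|/4+2t(t-1)} .
\]
\end{claim}

\begin{proof}
Suppose that it is a profile of $\varphi$. Call $Z_j$ \emph{positive} if $g_j$ is a translation, and \emph{negative} if $g_j$ is a reflection. Call $e\in F$ positive or negative if all edges of $\cP_e$ have that sign. We first discard a few edges of $F$.

Suppose that $uv\in F$ has the same sign as $Z_j$, and $u\in Z_j$. Then $\varphi(v)=g_j(x_v)$ and $v\notin Z_j$. By P1, $v\in Z_{j'}$ for some $j'<j$, and so the distinct isometries $g_j$ and $g_{j'}$ agree at $x_v$. They agree at no more than one point, so there are at most $3\binom t2$ such edges $uv$. Discard them.

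Now consider a component of the graph of remaining positive edges. On it $\varphi$ is a single translation. So it has fewer than $ck$ vertices in $S$, at most one in each negative $Z_j$, and none in a positive $Z_j$. In particular it has at most $2ck$ vertices. The same holds for negative edges. By R1, after discarding at most $\delta^3|F|$ further edges, the positive edges form a forest and so do the negative ones. The set $F'$ of edges that remain satisfies
\[
|F'|\geq(1-\delta^3)|F|-3\tbinom t2 .
\]

Let $W$ consist of $R$ and the inner vertices of the paths $\cP_e$, $e\in F'$. So $|W|=|R|+\ell(F')-|F'|$. The vectors $a=(x+\varphi)/2$ and $b=(x-\varphi)/2$ in $\RR^W$ satisfy the following linear conditions. The vector $b$ is constant on every positive $Z_j$ and on every edge of sign $+$ in these paths. The vector $a$ is constant on every negative $Z_j$ and on every edge of sign $-$ in these paths.

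These are $\sum_j(|Z_j|-1)+\ell(F')$ equations, and they are independent. Indeed, represent the equations on $b$ by the edges of sign $+$ together with a spanning tree of each positive $Z_j$. A cycle in this graph would use whole paths $\cP_e$, hence only positive edges of $F'$ and tree edges. But the positive edges of $F'$ form a forest that avoids the positive $Z_j$. The same applies to $a$.

The map $(a,b)\mapsto a+b$ sends the solution $(\mathbf 1,-\mathbf 1)$ to zero. So $x|_W=a+b$ lies in a subspace of codimension at least
\[
\sum_j(|Z_j|-1)+\ell(F')+1-|W|=|F'|-|S|-t+1 .
\]
This subspace depends only on the signs of the $Z_j$, the set $F'$ and the signs along its paths. There are at most $2^t2^{|F|}2^{\ell(F)}=2^{t+|F|}n^{|F|-w(F)}$ choices for these data. By Claim~\ref{cl:subspace}, the probability is at most
\[
2^{t+1}4^{|F|}\,n^{-w(F)+|S|+\delta^3|F|+3\binom t2+t-1},
\]
and the claim follows from R2.
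\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:rigid}]
There are $e^{O(k)}$ splittings of $R$, all with $t\leq1/c$. By R2 and Claim~\ref{cl:profile}, each one with $t\neq1$ is a profile with probability $n^{-\Omega(\kappa)}=e^{-\Omega(k\sqrt L)}$. So whp all profiles have $t=1$.

Call $v\in R$ \emph{exceptional} if it lies in a set $S_0$, connected in $\cK'$, such that $(R\setminus S_0;S_0)$ is a profile of some length-preserving map. At most $(3e)^s$ connected sets of size $s$ contain $v$, and for each of them $s\leq|F|\leq3s$. So $v$ is exceptional with probability at most
\[
\sum_{s\geq1}(3e)^s\,4^{3s+1}\,n^{-\delta^2s/4}=o(1).
\]
Call an edge $e$ of $\cK'[R]$ exceptional if some length-preserving map of $\cP_e$ fixes both ends but moves an inner vertex. The signs of such a map are not all equal. By~\eqref{eq:path} and Claim~\ref{cl:subspace}, the probability of this is at most $2^{\ell_e}\cdot2/n\leq2n^{-\delta}$. Hence whp only $o(k)$ vertices and edges are exceptional.

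Let $U_i$ consist of the non-exceptional vertices of $R$ and the paths $\cP_e$ of the non-exceptional edges between them. We check that $U_i$ is reconstructible. Let $\varphi$ be length-preserving, with profile $(Z_1;S)$. After composing it with $g_1^{-1}$, the set $S$ consists of the moved vertices of $R$. Let $S_0$ be a component of $\cK'[S]$. The map that equals $\varphi$ on $S_0$ and on the paths meeting $S_0$, and equals $x$ elsewhere, is length-preserving and has profile $(R\setminus S_0;S_0)$. So all vertices of $S$ are exceptional, and $\varphi$ fixes $U_i$.

All paths in $\cD_i$ have length at most $L$, so $U_i$ misses only $o(kL)=o(|\cC|)$ vertices of $\cD_i$. Also $|U_i|\geq ck/2$. The lemma follows from~\eqref{eq:Dlarge}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}

We may assume that $\cG$ contains the union of independent graphs $\cG_1=G(V,p-n^{-3/2})$ and $\cG_2=G(V,n^{-3/2})$. Apply Lemma~\ref{lm:rigid} to $\cG_1$, which has the same value of $C$. This gives a bounded number of disjoint sets $U_1,\dots,U_h$, each of size at least $n^{0.9}$. They remain reconstructible in $\cG$, and whp they lie in $\cC$, since the other components of $\cG$ are small.

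Whp, for each $i>1$, the graph $\cG_2$ has two disjoint edges $uv$ and $u'v'$ with $u,u'\in U_1$, $v,v'\in U_i$ and $u-v\neq u'-v'$. To see this, halve both sets and find $uv$ between the first halves. Then $\Omega(n^{1.8})$ candidates for $u'v'$ remain between the second halves.

Let $\varphi$ be $\cG$-rigid, normalised to be the identity on $U_1$. On $U_i$ it equals an isometry $g$, with $g(v)\in\{v,2u-v\}$ and $g(v')\in\{v',2u'-v'\}$. If $g$ were a non-zero translation, we would have $u-v=u'-v'$. If $g$ were a reflection, its centre would lie in both $\{u,v\}$ and $\{u',v'\}$. So $g$ is the identity, and $U_1\cup\dots\cup U_h$ is reconstructible. As $\nu$ is arbitrary, the theorem follows.\qed

\section{Moving the sparse part}\label{sc:flex}

In this section $V=[n]$ and $C\in[0,\infty)$. Fix $\nu>0$ and a sufficiently small $\delta>0$, and put $s=\lfloor\delta L\rfloor$. We cut $\cC$ into paths of length about $s$ as follows.

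\begin{definition}
Write each path $\cP_e$ as $u_0\dots u_\ell$. For $i\in[s]$, the set $N_i$ of \emph{nodes} consists of $V(\cK)$ and, on each such path, the vertices $u_j$ with $s\leq j\leq\ell-s$ and $j\equiv i\pmod s$. The nodes cut $\cC$ into \emph{segments}.
\end{definition}

Every segment $e$ has length $\ell_e<3s$, and $\ell_e\geq s$ unless the segment is a whole path of the kernel. By K1 there are $O(|\cC|/s)$ nodes and segments. Put $B=(\rho(C)+2\nu)|\cC|/s$.

\begin{lemma}\label{lm:flex}
Uniformly in $i\in[s]$, whp there is an injective length-preserving map of $\cH$ that fixes at most $B$ nodes of $N_i$ and changes the distance between every two moved nodes.
\end{lemma}

In Subsections~\ref{sc:tree} and~\ref{sc:segment} we embed a single tree and a single segment. In Subsection~\ref{sc:aux} we solve the simplified problem, and in Subsection~\ref{sc:couple} we compare it with the true one.

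\subsection{Embedding a tree}\label{sc:tree}

Let $T$ be a Poisson$(\mu)$ Galton--Watson tree with root $u$, and put $\zeta=\EE\min(1,|T|^2/n)$. By~\eqref{eq:borel}, $\zeta=O(n^{-1/4})$ and $\zeta=O(\eps^{-3}/n)$.

\begin{claim}\label{cl:tree}
Let $V'\subseteq[n]$ with $|V'|\geq0.9n$, and let $O\subseteq\ZZ$ with $|O|\leq\beta n$. Draw the positions of the non-root vertices of $T$ without replacement from $V'$.
\begin{itemize}
\item[(i)] Let $x_u\in[n]\setminus V'$ and $y\in\ZZ$ be given. With probability $1-O(\beta+\zeta)$ we have $|T|\leq\sqrt n$, and some injective length-preserving map sends $u$ to $y$ and all other vertices into $(y,\infty)\setminus O$.
\item[(ii)] Let $x_u$ also be drawn from $V'$, and let $y=y_0\pm x_u$ for a given integer $y_0$ and a given sign. With probability $1-O(\beta^2+\zeta)$ we have $|T|\leq\sqrt n$, and some injective length-preserving map sends $u$ to $y$ and all other vertices into $(y-n,\infty)\setminus O$.
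\end{itemize}
\end{claim}

\begin{proof}
The probability that $|T|>\sqrt n$ is at most $\zeta$, and we discard this event. Expose the positions from the root downwards. For a vertex $v$ with parent $v'$, we \emph{propose} the point $\varphi(v')+|x_v-x_{v'}|$. If it is not in $O$, we send $v$ there. Otherwise $v$ is \emph{deflected} to $\varphi(v')-|x_v-x_{v'}|$. Each vertex lands on an earlier image with probability $O(|T|/n)$, so $\varphi$ is injective with probability $1-O(\zeta)$.

First run this rule along a single path of length $\lfloor\sqrt n\rfloor$. Given the past, a step has any prescribed length with probability $O(1/n)$, and has length at least $n/10$ with probability at least $1/2$. Until its first deflection the walk increases, so it makes $O(1)$ steps in expectation from any interval of length $n$. Hence a given integer is proposed, up to and including the first deflection, with probability $O(1/n)$. So a deflection occurs with probability $O(\beta)$. Restarting after it, a second deflection occurs with probability $O(\beta^2)$.

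In case (ii), the starting point also takes each value with probability $O(1/n)$. Suppose that the first deflection proposes $o\in O$ and lands on $o'\in O$. Then the walk visited $(o+o')/2$, and its next step had length $(o-o')/2$. This has probability $O(n^{-2})$. So the first deflection lands in $O$ with probability $O(\beta^2)$.

Each of these three events happens at most once along the path, and $T$ has at most one vertex in expectation at each depth. So the same bounds hold for the expected number of vertices of $T$ at which the event happens. If there is no deflection, we get (i). If no path from the root has two deflections, and no first deflection lands in $O$, we get (ii).
\end{proof}

\subsection{Embedding a segment}\label{sc:segment}

Fix $A$ with $3\eps\leq A/L$, and put $\beta=A/L$. Call a map \emph{tidy} if every moved vertex is sent to an integer larger than $n$. For an integer constant $H$ to be chosen, let $I=\{Hn+1,\dots,Hn+n\}$ and $I_v=\{y\in I:y\equiv x_v\pmod2\}$.

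Consider a path $v_0\dots v_\ell$ with independent Poisson$(\mu)$ Galton--Watson trees attached at all inner vertices, and possibly at the ends. Let $V'\subseteq[n]$ with $|V'|\geq(1-\beta)n$. The ends have given distinct positions in $[n]\setminus V'$, and all other positions are drawn without replacement from $V'$. Write $x_t$ for $x_{v_t}$.

\begin{definition}
A \emph{request} is a triple $(y,z,O)$ such that
\begin{itemize}
\item $y\in I_{v_0}\cup\{x_0\}$ and $z\in I_{v_\ell}\cup\{x_\ell\}$ are distinct, and at least one of them lies in $I$;
\item $\{y,z\}\subseteq O\subseteq\ZZ\setminus V'$ and $|O|\leq\beta n$.
\end{itemize}
It is \emph{met} if some tidy injective length-preserving map of the path and its trees sends $v_0$ to $y$, sends $v_\ell$ to $z$, and sends all other vertices outside $O$.
\end{definition}

\begin{lemma}\label{lm:segment}
For every $\eta\in(0,1)$ there is $H=H(\delta,\eta,A)$ such that the following holds for large $n$ and $s\leq\ell\leq L$. Among any $j$ requests with distinct values of $z-y$, at least one is met with probability at least
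\[
(1-\eta)\min\bigl(1,\ j\,2^{(1-\delta)\ell}/n\bigr).
\]
\end{lemma}

\begin{proof}
We may keep a third of the requests and reverse the path if necessary, so that $z\in I$ for all of them. We choose large constants $m\geq4/\delta$, then $r$, then $H=2mr+2$, and then $m_0$. The path is split into $t_0$ initial edges, where $m_0\leq t_0<m_0+m$, then $b$ blocks of $m$ edges, and then $2mr+1$ final edges. Any tree with more than $\sqrt n$ vertices will count as a failure.

A \emph{partial solution} at time $t$ is a request together with an embedding $\varphi$, as in the definition above, of $v_0\dots v_t$ and of the trees exposed so far. Its \emph{gap} is $z-\varphi(v_t)$, and its \emph{occupied set} is the union of $O$ and the image of $\varphi$. Occupied sets have size at most $2\beta n$, and at most $2\beta n$ points of $[n]$ are ever unavailable as positions. We maintain a family $\cW$ of partial solutions with distinct gaps.

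\textbf{Stage 1: approaching $z$.} Expose $x_1,\dots,x_{t_0}$, but no trees. For a request with $y=x_0$, keep the vertices fixed until the first $t$ with $2x_{t-1}-x_t>n$, and send $v_t$ to that point. From then on, or from the start if $y\in I$, make every step in the direction of $z$. This map is tidy, and once the gap is in $[-n,n]$ it stays there.

Each pair of consecutive positions has $2x_{t-1}-x_t>n$ with conditional probability at least $1/10$. After that, $10H$ steps of length at least $n/10$ suffice to bring the gap into $[-n,n]$. A moved vertex lands on an occupied point with probability $O(\beta)$. So for large $m_0$, each request gives a partial solution with gap in $[-n,n]$ with probability at least $1-\eta/10$. By Markov's inequality, with probability at least $1-\eta/4$ at least half of the requests do. The displacement $\varphi(v_{t_0})-y$ takes at most $2^{t_0}$ values, so a gap is shared by at most $2^{t_0}$ requests. We obtain a family $\cW_0$ with distinct gaps and $|\cW_0|\geq2^{-t_0}j/6$.

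\textbf{Stage 2: multiplying the gaps.} Put $\theta=2^{m-2}$. We keep all gaps in $[-mn,mn]$. Before the $i$-th block we discard members, if necessary, to reduce $|\cW|$ to $\lceil n\theta^{i-b-1}/m\rceil$. We then expose the $m$ new vertices of the block one at a time, each followed by its tree.

Consider the pairs $(w,\sigma)$ with $w\in\cW$ and $\sigma\in\{\pm1\}^m$, and extend $w$ along the block with signs $\sigma$. The block changes the gap by at most $mn$. So for at least one of $\sigma$ and $-\sigma$ the new gap is in $[-mn,mn]$. All path vertices of the block are sent above $(H-2m)n\geq2n$. Call a pair \emph{bad} if
\begin{itemize}
\item[B1] a path vertex lands on an occupied point, or
\item[B2] a tree cannot be embedded as in Claim~\ref{cl:tree}(ii), avoiding the currently occupied set, or
\item[B3] another pair has the same new gap.
\end{itemize}
We bound the probability of each event for fixed $w$ and uniformly random $\sigma$.

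The $t$-th vertex of the block can land on a given point only if the previous vertex is within distance $n$ of that point. The number of earlier steps in the block of length at least $n/10$ dominates a $\mathrm{Bin}(t-1,1/2)$ variable. So by Claim~\ref{cl:LO} the previous vertex is that close with probability $O(t^{-1/2})$. Given this, the new position is the required one with probability $O(1/n)$. The block itself adds only $O(m\sqrt n)$ points to the occupied set. Hence B1 has probability $O(\beta\sqrt m+m^2n^{-1/2})$.

By Claim~\ref{cl:tree}(ii), B2 has probability $O(m(\beta^2+n^{-1/4}))$. Two pairs with the same $\sigma$ have different new gaps. For two pairs with different $\sigma$, the difference of the new gaps is a non-constant affine function of the new positions. So B3 has probability $O(2^m|\cW|/n)=O(\theta^{i-b}/m+2^m/n)$.

The implied constants here are absolute, and $b\leq L/m$. The sum of these bounds over all blocks is therefore $O(A/\sqrt m+1/m)+o(1)$. By Markov's inequality, for large $m$, with probability at least $1-\eta/4$ at most a quarter of the pairs are bad in every block. Each block then multiplies $|\cW|$ by at least $\theta$. At the end of the stage,
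\begin{equation}\label{eq:W}
|\cW|\geq\min\bigl(|\cW_0|\theta^b,\ n/m\bigr)\geq\min\bigl(c_1\,j\,2^{(1-\delta/2)\ell},\ n/m\bigr)
\end{equation}
for a constant $c_1>0$.

\textbf{Stage 3: closing a gap.} Let $t=\ell-2mr-1$. Split $v_{t+1},\dots,v_{\ell-1}$ into $r$ groups of $2m$ consecutive vertices. The $i$-th \emph{pattern} of signs on the final edges starts with $+$ and changes exactly at the vertices of the $i$-th group. By~\eqref{eq:path}, its displacement is $x_\ell-x_t+2\Sigma_i$, where $\Sigma_i$ is the alternating sum of the positions in that group. Every gap is congruent to $x_\ell-x_t$ modulo $2$. So the pattern closes one of the gaps exactly when $\Sigma_i\in\Gamma$, where $\Gamma$ is a fixed set of $|\cW|$ integers of absolute value at most $(m+1)n/2$. In that case all the new vertices are sent above $n$, by the choice of $H$.

Suppose for the moment that the $2mr$ positions are independent and uniform in $[n]$. Then the $\Sigma_i$ are independent, and $\PP(\Sigma_i=g)\geq c_m/n$ for every $g\in\Gamma$, where $c_m>0$ depends only on $m$. Indeed, $\Sigma_i$ is a sum of $m$ independent differences of two uniform variables, and $|g|/m\leq5n/8$. The first $m-1$ differences are all within $n/(8m)$ of $g/m$ with probability bounded away from zero. The last one then takes the required value with probability at least $1/(4n)$. Put $\omega=\PP(\Sigma_1\in\Gamma)\geq c_m|\cW|/n$. Some pattern closes a gap with probability $1-(1-\omega)^r\geq\omega$.

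Fix $i$ and $g\in\Gamma$, and hence a member of $\cW$. The resulting extension is \emph{spoiled} if a new position is unavailable, two new positions coincide, a new image is occupied, or two new images coincide. Each of these events says that a certain linear form in the new positions takes one of $O(\beta n)$ values. By~\eqref{eq:path}, the form has one or two coefficients $\pm1$, and all its other coefficients are $0$ or $\pm2$. So it is not proportional to $\Sigma_i$, which has $2m$ non-zero coefficients of equal modulus. Thus the probability that $\Sigma_i=g$ and the extension is spoiled is $O_{m,r}(\beta/n)$. The sum over $i$ and $g$ is $o(\omega)$.

The true distribution is obtained by conditioning on the positions being distinct and available. An unspoiled extension implies this event. So the path is completed with probability at least $(1-o(1))(1-(1-\omega)^r)$. Choose $r$ with $(1-c_m/m)^r\leq\eta/5$. By~\eqref{eq:W}, and since $\ell\to\infty$, this probability is at least
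\[
(1-\eta/4)\min\bigl(1,\ j\,2^{(1-\delta)\ell}/n\bigr).
\]

\textbf{Stage 4: the remaining trees.} Choose one completed path. Only $O(1)$ trees are still unexposed. A tree with a fixed root stays in place, which causes no collision because the map is tidy and $O\cap V'=\emptyset$. The other trees are embedded one at a time by Claim~\ref{cl:tree}(i), with probability $1-o(1)$. Multiplying the bounds for the four stages proves the lemma.
\end{proof}

\subsection{The simplified problem}\label{sc:aux}

Fix $i\in[s]$, a typical graph $\cC$, and the positions of the nodes $N=N_i$. Put $\eta=\delta^2$ and take $H$ from Lemma~\ref{lm:segment}. Orient every segment arbitrarily.

Call a segment \emph{short} if it has length less than $s$ or lies on a cycle of length at most $L/\delta$. By K2 and K4 there are $O(\delta\bar k)$ short segments. Here and below, constants in such bounds depend only on $C$. We introduce two kinds of auxiliary randomness, independent of each other and of everything else.
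\begin{itemize}
\item Every short segment is \emph{dead}. Every other segment is dead with probability $\eta$, independently.
\item A \emph{ticket} is a triple $(e,t,c)$, where $e$ is a segment that is not short, $t$ is an integer with $|t|\leq(H+1)n$, and $c\in[n_e]$ for $n_e=\lfloor2^{(1-\delta)\ell_e}\rfloor$. Each ticket is \emph{selected} with probability $1/n$, independently.
\end{itemize}

\begin{definition}
A \emph{placement} is a map $\psi$ on $N$, with $\psi(v)\in I_v\cup\{x_v\}$, that fixes at most $B$ nodes and satisfies $|\psi(u)-\psi(v)|\notin\{0,|x_u-x_v|\}$ for every two moved nodes $u,v$. A segment $e$ from $u$ to $v$ \emph{accepts} $\psi$ if either both $u$ and $v$ are fixed, or $e$ is not dead and some ticket $(e,\psi(v)-\psi(u),c)$ is selected.
\end{definition}

The dead segments are there to absorb the factor $1-\eta$ in Lemma~\ref{lm:segment}.

\begin{claim}\label{cl:aux}
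Whp some placement is accepted by all segments.
\end{claim}

\begin{proof}
Expose the dead segments, and let $N_0$ be the set of their ends. There are $O(\bar k/\delta)$ segments, so whp $|N_0|=O(\delta\bar k)$. Among the subgraphs of $\cC$ that contain $N_0$, let $\cD$ maximise
\[
e(\cD)-|\cD|-(1-3\delta)e(\cD)/L .
\]
Every vertex of $\cD$ outside $N_0$ has degree at least $2$ in $\cD$. So $\cD$ is a union of nodes and whole segments. Comparing it with the union of $N_0$ and a maximiser of $\val$ gives $\val(\cD)\geq M-O(\delta\bar k)$. By Lemma~\ref{lm:dense}, $e(\cD)\leq(\rho(C)+\nu)|\cC|$ for small $\delta$.

Let $R$ be the set of nodes in $\cD$. Each node of $R$ outside $N_0\cup V(\cK)$ meets two segments of $\cD$ of length at least $s$. Hence
\[
|R|\leq e(\cD)/s+|N_0|+k\leq\bigl(\rho(C)+\nu+O(\delta)\bigr)|\cC|/s\leq B .
\]

Let $E^*$ be the set of segments with an end outside $R$. None of them is dead. For $F\subseteq E^*$, viewed as a graph on nodes, let $\rk F$ be the number of its nodes outside $R$ minus the number of its components that avoid $R$. We claim that
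\begin{equation}\label{eq:rank}
|F|-\rk F\leq(1-2\delta)\ell(F)/L .
\end{equation}
We may assume that $F$ is connected. By the maximality of $\cD$, adding $F$ to it gains nothing, so
\[
|F|-|\{\text{nodes of $F$ outside $R$}\}|\leq(1-3\delta)\ell(F)/L .
\]
This proves~\eqref{eq:rank} if $F$ meets $R$. If $F$ avoids $R$ and is a tree, the left side of~\eqref{eq:rank} is zero. Otherwise $F$ contains a cycle, and this cycle is longer than $L/\delta$ because no segment of $F$ is short. Then $1\leq\delta\ell(F)/L$, and~\eqref{eq:rank} follows again.

Generate a random placement $\psi$ as follows. Fix the nodes of $R$. Take the other nodes $v$ in turn, and choose $\psi(v)$ uniformly from the points of $I_v$ that are compatible with the earlier moved nodes. Each earlier node excludes at most three points and $|N|=o(n)$, so there are at least $n/3$ choices. Choose also independent uniform $c_e\in[n_e]$, and let
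\[
\mathbf A=\bigl\{(e,\psi(v)-\psi(u),c_e):e=uv\in E^*\bigr\}.
\]
A set of tickets can lie in $\mathbf A$ only if it has one ticket for each segment of some $F\subseteq E^*$. In each component of $F$, the tickets determine $\psi$ from its value at a node of $R$, or at the earliest node if the component avoids $R$. By~\eqref{eq:rank}, the set therefore lies in $\mathbf A$ with probability at most
\[
(3/n)^{\rk F}\prod_{e\in F}n_e^{-1}\leq(3/n)^{|F|}\prod_{e\in F}\frac{2^{(1-2\delta)\ell_e}}{n_e}\leq\Bigl(\frac6{n2^{\delta s}}\Bigr)^{|F|}.
\]
So $\mathbf A$ is $n^{1+\delta^2/2}$-spread for large $n$. By Claim~\ref{cl:spread}, whp all tickets of some possible value of $\mathbf A$ are selected. The corresponding placement is accepted by the segments of $E^*$, and it fixes both ends of every other segment.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:flex}}\label{sc:couple}

List the segments as $e_1,\dots,e_J$, and assign each node to one segment containing it. The \emph{$j$-th piece} consists of $e_j$ and the trees attached to its inner vertices and to the nodes assigned to it. We expose the pieces in order, first the trees and then the new positions. We say that there is an \emph{overflow} by step $j$ if the nodes and the first $j$ pieces have more than $\beta n$ vertices in total.

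A \emph{$j$-solution} is a placement that is accepted by $e_{j+1},\dots,e_J$, together with an extension of it to a tidy injective length-preserving map on the nodes and the first $j$ pieces. Let $\cE_j$ be the event that a $j$-solution exists or there is an overflow by step $j$. By Claim~\ref{cl:aux}, $\PP(\cE_0)=1-o(1)$. By K1, an overflow has probability $o(1)$, and a $J$-solution is a map as required by the lemma. So it suffices to prove that
\[
\PP(\cE_j)\geq\PP(\cE_{j-1})\qquad\text{for all }j\in[J].
\]

Condition on the first $j-1$ pieces and on the auxiliary randomness of $e_{j+1},\dots,e_J$. We may assume that there is no overflow by step $j-1$, since otherwise both events hold. Call a map a \emph{candidate} if it satisfies all conditions for a $(j-1)$-solution except, possibly, acceptance by $e_j$. The conditioning determines the set of candidates. Let $e_j$ go from $u$ to $v$.

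Suppose that some candidate fixes both $u$ and $v$. Extend it by fixing the whole $j$-th piece. The new positions are unused points of $[n]$ and the candidate is tidy, so the extension is injective. Thus $\cE_j$ holds with conditional probability $1$.

Otherwise, let $\Gamma$ be the set of values $\psi(v)-\psi(u)$ taken by the candidates. For $\cE_{j-1}$ to hold, $e_j$ must not be dead, and some ticket $(e_j,t,c)$ with $t\in\Gamma$ must be selected. This is impossible if $e_j$ is short. If it is not short, the conditional probability is at most
\begin{equation}\label{eq:compare}
(1-\eta)\min\bigl(1,\ |\Gamma|\,2^{(1-\delta)\ell_{e_j}}/n\bigr).
\end{equation}
For each $t\in\Gamma$ choose a candidate with $\psi(v)-\psi(u)=t$, and let $O$ be its image. Let $V'$ be the set of unused positions. The candidate is tidy, so $O\cap V'=\emptyset$, and $(\psi(u),\psi(v),O)$ is a request. If one of these $|\Gamma|$ requests is met, then $\cE_j$ holds. By Lemma~\ref{lm:segment}, the conditional probability of this is at least~\eqref{eq:compare}.\qed

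\section{Proof of Theorem~\ref{th:2}}\label{sc:th2}

\subsection{Vertices of the 2-core}

By Lemma~\ref{lm:flex} and Markov's inequality, whp the map in that lemma exists for all but $o(s)$ values of $i\in[s]$. For each such $i$, a reconstructible set $U$ contains at most one moved node, so $|U\cap N_i|\leq B+1$. For the other values of $i$ we use $|N_i|=O(|\cC|/s)$. At most $2s\,e(\cK)=O(\delta)|\cC|$ vertices of $\cC$ lie in no $N_i$. Hence, simultaneously for all reconstructible $U$,
\[
|U\cap V(\cC)|\leq s(B+1)+O(\delta)|\cC|\leq\bigl(\rho(C)+2\nu+O(\delta)\bigr)|\cC| .
\]
Since $\nu$ and $\delta$ can be taken arbitrarily small, the first statement of the theorem follows.

\subsection{Vertices outside the 2-core}

Now let $\eps\geq n^{-1/5}$, so that $\zeta=O(\eps^2)$. Call a vertex $z$ of $\cH$ outside $\cC$ \emph{loose} if some injective length-preserving map moves $z$ and fixes every vertex outside the attached tree that contains $z$.

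\begin{claim}\label{cl:loose}
Whp all but $o(|\cC|)$ vertices of $\cH$ outside $\cC$ are loose.
\end{claim}

\begin{proof}
Fix a typical $\cC$. We bound the expected number of vertices that are not loose, on the event $|\cH|\leq3\eps n$. Write $T_z$ for the subtree formed by $z$ and its descendants, and $u$ for the parent of $z$. Call $z$ \emph{blocked} if $2x_u-x_z$ is the position of a vertex outside $T_z$. In expectation there are $O(\eps n)$ vertices $z$, and $O(\eps^2n)$ of them have $u\in V(\cC)$.

Condition on the existence of $z$ and on everything outside $T_z$, and let $O$ be the set of positions outside $T_z$. Then $z$ is blocked with probability $O(\eps)$. By Claim~\ref{cl:tree}(ii) with $y=2x_u-x_z$, it is neither blocked nor loose with probability $O(\eps^2)$. So the unblocked vertices, and the vertices with $u\in V(\cC)$, contribute $O(\eps^3n)$ to the expectation.

It remains to count the blocked vertices $z$ that are not loose and whose parent $u$ has a parent $u'$ in the tree. Condition on everything outside $T_u$, and now let $O$ be the set of positions outside $T_u$. The number of children of $u$ is Poisson. So the expected number of such children is at most the probability that an extra child $z$, added to $u$, is blocked and not loose. With this extra child, $T_u$ is made of two independent Galton--Watson trees, $T'$ rooted at $u$ and $T_z$ rooted at $z$.

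The point $2x_u-x_z$ is a position in $T'$ with probability $O(\zeta)$, and lies in $O$ with probability $O(\eps)$. In the latter case we send $u$ to $2x_{u'}-x_u$ and $z$ to $2x_{u'}-x_z$, which moves $z$. By Claim~\ref{cl:subspace}, the probability that $2x_u-x_z\in O$ and one of these two images is also in $O$ is $O(\eps^2)$. If neither image is in $O$, then Claim~\ref{cl:tree}(i) embeds $T'$ and then $T_z$ with conditional probability $1-O(\eps)$. So each $u$ contributes $O(\eps^2)$.

The total expectation is $O(\eps^3n)=o(|\cC|)$, and Markov's inequality completes the proof.
\end{proof}

A reconstructible set $U$ lies in one component of $\cG$. If it contains a loose vertex $z$, then it has at most one vertex outside the tree of $z$, because a point is determined by its distances to two fixed points. By~\eqref{eq:borel} and~\cite{Lu90}, whp all attached trees and all other components have $O(\eps^{-2}\ln n)=o(|\cC|)$ vertices. So either $|U|=o(|\cC|)$, or $U$ lies in the largest component and contains no loose vertex. By Claim~\ref{cl:loose}, in both cases $U$ has $o(|\cC|)$ vertices outside $\cC$. This proves Theorem~\ref{th:2}.\qed

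\medskip
The first part of Corollary~\ref{cor} follows from Theorems~\ref{th:1} and~\ref{th:2} and $|\cC|\sim2\eps^2n$. In the second part, sufficiency is the theorem of~\cite{Za}. If $\eps\ln n\not\to\infty$, pass to a subsequence on which it converges to a finite $C$, and use Theorem~\ref{th:2} and $\rho(C)<1$.

\section{Discussion}\label{sc:disc}

We have determined the worst-case reconstructible proportion of the 2-core for every $C\neq C_*$. At $C=C_*$ we know only the upper bound $\rho(C_*)$. The answer there presumably depends on lower-order terms in $\eps$, and it would be interesting to find the width of the critical window.

Below $C_*$ our proof gives $\mathsf R=o(n/\ln^2n)$ for $V=[n]$, and no more, because it leaves a small proportion of the nodes fixed. We expect the truth to be far smaller. Is $\mathsf R=n^{o(1)}$ whp for $C<C_*$? A positive answer would also remove, by monotonicity, the condition $\eps\geq n^{-1/5}$ from the last statement of Theorem~\ref{th:2}.

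Finally, the critical constant is $C_*$ for an arithmetic progression and $0$ for a set that is linearly independent over $\mathbb Q$. By Theorem~\ref{th:1}, no set has a larger one. Does every set $V$ have a sharp transition, and which additive property of $V$ determines its location?

\end{document}
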